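\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Abar}{{\overline A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[K3 Carpets as Scrolls over a Quadratic Algebra]
{K3 Carpets and Unions of Scrolls\\ as Scrolls over a Quadratic Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Eisenbud and Schreyer on the
equations, Gr\"obner bases and Gorenstein property of K3 carpets and unions of
two rational normal scrolls. The ideal of such a surface is the kernel of the
monomial parametrization of a single scroll, with one coefficient taken from a
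2-dimensional algebra. This reduces the theorem to linear algebra, in every
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}
{\let\thefootnote\relax\footnotetext{\noindent AMS Subject Classification:
Primary: 14J28, Secondary: 13P10, 13H10.\\
Keywords: K3 carpets, rational normal scrolls, Gr\"obner bases, Gorenstein rings.}}

Let $C_a$ and $C_b$ be rational normal curves of degrees $a\geq b\geq 1$ in
complementary subspaces of $\PP^{a+b+1}$ over a field $\FF$. The lines joining
corresponding points of the two curves sweep out the scroll $S(a,b)$. Gallego
and Purnaprajna \cite[Theorem 1.3]{GP} showed that exactly one double structure
on $S(a,b)$ has trivial dualizing sheaf and $H^1(\mathcal O)=0$. This is the
\emph{K3 carpet} $X(a,b)$. Eisenbud and Schreyer placed it in a family of
surfaces $X_e$, indexed by polynomials $p=\lambda^2-e_1\lambda+e_2$, whose
general member is a union of two scrolls. Their main theorem
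\cite[Theorem 3.2]{ES} gives generators for the ideal of $X_e$, shows that they
form a Gr\"obner basis, and shows that the coordinate ring is Gorenstein of
$a$-invariant $0$. It underlies their computations on Green's conjecture in
positive characteristic, which led to a conjecture since proved by Raicu and Sam
\cite{RS} and again by Park \cite{P}. The aim of this note is to prove the whole
of \cite[Theorem 3.2]{ES} by elementary means.

The proof in \cite{ES} compares the degree of $X_e$ with the length of an
Artinian ring, using semicontinuity and a theorem of Auslander and Buchsbaum on
multiplicities. It treats carpets by means of the Eagon--Northcott complex and
\cite{GP}, and unions of scrolls by means of the canonical modules of the
components. A second approach comes from the much more general work of Eisenbud
and Sammartano \cite{EiSa}, where the coordinate ring of $X_e$ is a multigraded
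Veronese subring of a hypersurface ring. That description gives the generators
and the components. They obtain the Cohen--Macaulay property from the
Hochster--Eagon theorem on direct summands, the Gorenstein property from local
cohomology and graded duality, and a degree bound for Gr\"obner bases from work
of Shibuta \cite{Sh}; see \cite[Proposition 2.1 and Section 5]{EiSa}.

We use instead the algebra $K=\FF[\lambda]/(p)$, the class $\theta$ of $\lambda$
in $K$, and the substitution
$$
x_i\mapsto \theta^i\,us^i,\qquad y_j\mapsto vs^j .
$$
Each monomial in $u,v,s$ is hit by at most two standard monomials, and when
there are two their coefficients are consecutive powers of $\theta$. Two
consecutive powers of $\theta$ form a basis of $K$. This one observation gives
the equations, the Gr\"obner basis and the Hilbert function. The union of scrolls
is the case $K=\FF\times\FF$, and the carpet is the case
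$K=\FF[\varepsilon]/(\varepsilon^2)$. In both cases the ring is Gorenstein
because the multiplication pairing on an Artinian reduction is given by the
identity matrix. The only tools are the division algorithm, the Chinese remainder
theorem, Nakayama's lemma and the socle criterion for Gorenstein rings.

Several ingredients have precedents. Our substitution arises from that of
\cite{EiSa} on setting the ratio of two affine coordinates equal to $\theta$.
Computing on ribbons with dual numbers goes back to Bayer and Eisenbud \cite{BE},
and Alper, Fedorchuk and Smyth \cite{AFS} used it, together with a torus action,
to find monomial bases for the balanced canonical ribbon. The system of
parameters and the list of monomials \eqref{basis} below are those of \cite{ES},
where they serve to bound a length. We prove everything that we need about them.

\subsection*{Two examples}

\noindent{\bf 1)} Take $a=b=2$. The monomials $x_2y_0,\ x_1y_1,\ x_0y_2$ go to
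$\theta^2,\ \theta,\ 1$ times $uvs^2$. The last two are independent, and the
relation $p(\theta)=0$ gives the quadric $x_2y_0-e_1x_1y_1+e_2x_0y_2$. Together
with $x_1^2-x_0x_2$ and $y_1^2-y_0y_2$, it generates the ideal of $X_e$.
\medbreak

\noindent{\bf 2)} Take $a=3$, $b=2$, and cut $X_e$ by $x_0=y_2=x_3-y_0=0$. The
resulting Artinian ring has the basis $x_1,\,x_2,\,x_3,\,y_1$ in degree $1$, and
the dual basis in degree $2$ is $x_3y_1,\,x_2y_1,\,x_1y_1,\,x_1x_3$. Each
matching product equals $x_1x_3y_1$, and the other products vanish, whatever $e$
may be.

\subsection*{What's in this paper}
Section~\ref{scrolls} sets up the equations and the parametrization.
Section~\ref{main} states and proves the theorem. Section~\ref{complements},
which is not needed for that proof, applies the same parametrization to quadrics
of rank $3$ and to integer coefficients. We do not revisit the results of
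\cite{ES} on higher syzygies.

\section{Scrolls over a Quadratic Algebra}\label{scrolls}

\subsection{Notation}
Fix a field $\FF$ and integers $a\geq b\geq 1$. We give
$$
P=\FF[x_0,\dots,x_a,y_0,\dots,y_b]
$$
the reverse lexicographic order with $x_0>\dots>x_a>y_0>\dots>y_b$. For a nonzero
scalar $t$, set
$$
M_t=\begin{pmatrix}
x_0&\dots&x_{a-1}&y_0&\dots&y_{b-1}\\
x_1&\dots&x_a&ty_1&\dots&ty_b
\end{pmatrix},
$$
and write $MX$ and $MY$ for the $x$-block and the $y$-block of $M_1$. Up to sign,
their $2\times2$ minors are
\begin{equation}\label{pure}
\begin{aligned}
&x_{i+1}x_j-x_ix_{j+1}&&(0\leq i<j<a),\\
&y_{i+1}y_j-y_iy_{j+1}&&(0\leq i<j<b).
\end{aligned}
\end{equation}
The ideal $I_2(M_t)$ of the scroll $S_t\cong S(a,b)$ is generated by \eqref{pure}
and
\begin{equation}\label{mixed}
x_{i+1}y_j-t\,x_iy_{j+1}\qquad(0\leq i<a,\ 0\leq j<b).
\end{equation}
For $e=(e_1,e_2)\in\FF^2$ with $e_2\neq0$, let $I_e$ be the ideal generated by
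\eqref{pure} and the forms
\begin{equation}\label{Q}
\begin{aligned}
Q_{i,j}&=x_{i+2}y_j-e_1x_{i+1}y_{j+1}+e_2x_iy_{j+2}&&\text{if } a,b\geq2,\\
Q_{i,0}&=x_{i+2}y_0^2-e_1x_{i+1}y_0y_1+e_2x_iy_1^2&&\text{if } a\geq 2,\ b=1,\\
Q_{0,0}&=x_1^2y_0^2-e_1x_0x_1y_0y_1+e_2x_0^2y_1^2&&\text{if } a=b=1,
\end{aligned}
\end{equation}
where $0\leq i\leq a-2$ and $0\leq j\leq b-2$. Let $X_e\subset\PP^{a+b+1}$ be the
scheme that $I_e$ defines.

In each of the forms \eqref{pure}--\eqref{Q}, every term after the first contains
a variable that comes later than all the variables of the first term. The first
term is therefore the initial term.

\subsection{The parametrization}
To treat the scrolls and the surfaces $X_e$ together, let $p$ be either
$\lambda-t$ or $\lambda^2-e_1\lambda+e_2$, and let $r\in\{1,2\}$ be its degree.
Let $G_p$ consist of the forms \eqref{pure} together with \eqref{mixed} if $r=1$,
or with \eqref{Q} if $r=2$. Let $\theta$ be the class of $\lambda$ in
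$K=\FF[\lambda]/(p)$. Since $p(0)\neq0$, the element $\theta$ is a unit, so any
$r$ consecutive powers of $\theta$ form an $\FF$-basis of $K$. Define a
homomorphism of $\FF$-algebras
$$
\psi_p\colon P\to K[u,v,s],\qquad x_i\mapsto\theta^ius^i,\quad y_j\mapsto vs^j .
$$
We write $\psi_t$ for this map when $r=1$, and $\psi_e$ when $r=2$. Thus $\psi_t$
parametrizes the lines of $S_t$, which join the point with parameter $ts$ on
$C_a$ to the point with parameter $s$ on $C_b$. The map $\psi_e$ is the same
parametrization with $t$ replaced by $\theta$.

\section{Equations and Gr\"obner Bases}\label{main}

Set $q=a+b-2$ and $R=P/I_2(M_1)$.

\begin{theorem}[{\cite[Theorem 3.2]{ES}}]\label{thm}
Over any field $\FF$, the ideal $I_e$ is saturated, and the following hold.
\begin{enumerate}
\item Suppose that $e=(2,1)$. There is a $P$-linear surjection
$$
\alpha\colon I_2(M_1)\to(x_0,x_1)^qR
$$
that kills the minors of $MX$ and $MY$ and takes $x_iy_{j+1}-x_{i+1}y_j$ to
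$x_0^{q-i-j}x_1^{i+j}$. Its kernel is $I_e$, and $X_e$ is the K3 carpet $X(a,b)$.

\item Suppose that $\lambda^2-e_1\lambda+e_2$ has distinct roots
$t_1,t_2\in\overline\FF$. Then over $\overline\FF$ we have
$$
I_e=I_2(M_{t_1})\cap I_2(M_{t_2}),
$$
so that $X_e=S_{t_1}\cup S_{t_2}$. The scheme $S_{t_1}\cap S_{t_2}$ is the
reduced curve $C_a\cup C_b\cup L_0\cup L_\infty$. Here $C_a$ is defined by the
$y_j$ and the minors of $MX$, the curve $C_b$ by the $x_i$ and the minors of
$MY$, and the lines $L_0,L_\infty$ by the two rows of $M_1$.

\item The forms \eqref{pure} and \eqref{Q} are a Gr\"obner basis of $I_e$.

\item The ring $A=P/I_e$ is Gorenstein, and $\omega_A\cong A$ as graded modules.
\end{enumerate}
\end{theorem}

The target of $\alpha$ is, up to a shift, the canonical module of $R$, and
$\alpha$ is the map of \cite[Theorem 3.1]{ES}. We will construct it in the course
of the proof. Everything rests on the following lemma.

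\begin{lemma}\label{key}
The set $G_p$ is a Gr\"obner basis of $\ker\psi_p$. In particular,
$\ker\psi_t=I_2(M_t)$ and $\ker\psi_e=I_e$. Moreover,
$\dim_\FF(P/I_e)_d=(a+b)d^2+2$ for $d\geq1$.
\end{lemma}

\begin{proof}
Say that a monomial has \emph{type} $(m,n,i,j)$ if it is a product of $m$ of the
$x$'s, with indices adding up to $i$, and $n$ of the $y$'s, with indices adding
up to $j$. Its image under $\psi_p$ is
$$
\theta^i\,u^mv^ns^{i+j}.
$$
Since $p(\theta)=0$, this shows that $G_p\subset\ker\psi_p$.

Call a monomial \emph{reduced} if no initial term of \eqref{pure} divides it, and
\emph{standard} if no initial term of $G_p$ does. A reduced monomial is one with
at most one factor among $x_1,\dots,x_{a-1}$ and at most one among
$y_1,\dots,y_{b-1}$, counted with multiplicity. Dividing $i$ by $a$ and $j$ by
$b$ with remainder, we see that there is exactly one reduced monomial of each
type with $0\leq i\leq am$ and $0\leq j\leq bn$. It is standard if and only if
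\begin{equation}\label{standard}
i<r\quad\text{or}\quad bn-j<r .
\end{equation}
For $r=1$ this is clear from \eqref{mixed}. For $r=2$, a reduced monomial has
$i\geq2$ exactly when it is divisible by one of $x_2,\dots,x_a$ (by $x_1^2$ if
$a=1$). It has $bn-j\geq2$ exactly when it is divisible by one of
$y_0,\dots,y_{b-2}$ (by $y_0^2$ if $b=1$). The products of these two kinds of
divisors are the initial terms of \eqref{Q}.

Now fix $m$, $n$ and $w=i+j$, and put $i_0=\max(0,w-bn)$. Every monomial with
these values has $i\geq i_0$, and \eqref{standard} says that $i<i_0+r$. So the
standard monomials with these values go to $u^mv^ns^w$ times distinct members of
the basis $\theta^{i_0},\dots,\theta^{i_0+r-1}$ of $K$. Hence the images of all
the standard monomials are linearly independent. The remainder of an element of
$\ker\psi_p$ on division by $G_p$ is a combination of standard monomials lying in
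$\ker\psi_p$, and so it is $0$. Thus $G_p$ is a Gr\"obner basis of $\ker\psi_p$.

Finally, let $r=2$. By \eqref{standard}, the number of standard monomials of
bidegree $(m,n)$ with $m,n\geq1$ is
$$
(am+1)(bn+1)-(am-1)(bn-1)=2(am+bn).
$$
In bidegrees $(d,0)$ and $(0,d)$ the numbers are $ad+1$ and $bd+1$. The sum over
$m+n=d$ is $(a+b)d^2+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Part (3) is contained in Lemma~\ref{key}. The ideal $I_e=\ker\psi_e$ is saturated
because $\psi_e(x_0)=u$ is a nonzerodivisor.
\smallbreak

\noindent\emph{Part }(2). We may take $\FF=\overline\FF$. By the Chinese
remainder theorem, $K=\FF\times\FF$ with $\theta=(t_1,t_2)$. Thus
$\psi_e=(\psi_{t_1},\psi_{t_2})$, and taking kernels gives
$I_e=I_2(M_{t_1})\cap I_2(M_{t_2})$.

Since $t_1\neq t_2$, the ideal $J=I_2(M_{t_1})+I_2(M_{t_2})$ is generated by
\eqref{pure} and the individual terms of \eqref{mixed}, which are all the
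products $x_iy_j$ except $x_0y_0$ and $x_ay_b$. These generators vanish on
$E=C_a\cup C_b\cup L_0\cup L_\infty$. The ring $P/J$ is spanned by the reduced
monomials in the $x$'s alone, those in the $y$'s alone, and the monomials
$x_0^my_0^n$ and $x_a^my_b^n$ with $m,n\geq1$. If a homogeneous combination of
these vanishes on $E$, then restricting to $C_a$, to $C_b$, and then to the two
lines shows that all its coefficients are $0$. So $J$ is the ideal of the reduced
curve $E$.
\smallbreak

\noindent\emph{Part }(4). Put $N=a+b$ and $\Abar=A/(x_0,\,x_a-y_0,\,y_b)$. We
write $P/(x_a-y_0)=\FF[z_0,\dots,z_N]$, where $z_i=x_i$ and $z_{a+j}=y_j$, so
that $z_0=z_N=0$ in $\Abar$. In these variables, each later term of a form
\eqref{pure} or \eqref{Q} still involves a larger index than any in the first
term. The first terms therefore remain initial for the reverse lexicographic
order, and $\Abar$ is spanned by the monomials in $z_1,\dots,z_{N-1}$ that none
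of them divides. These monomials are
\begin{equation}\label{basis}
1,\qquad z_1,\dots,z_{N-1},\qquad z_1^*,\dots,z_{N-1}^*,\qquad
\sigma=z_1z_az_{N-1},
\end{equation}
where
$$
z_k^*=z_{a+1-k}\,z_{N-1}\ \text{ for } k\leq a,\qquad
z_k^*=z_1\,z_{a+N-1-k}\ \text{ for } k\geq a.
$$
Indeed, \eqref{pure} excludes $z_kz_l$ when $k,l$ are both less than $a$ or both
greater than $a$. If $b\geq2$, then \eqref{Q} excludes $z_kz_l$ for
$2\leq k\leq a\leq l\leq N-2$, which leaves the $z_k^*$ in degree $2$. None of
these is a square, and an index other than $1,a,N-1$ occurs in only one of them,
so only $\sigma$ is left in higher degrees. If $a>b=1$, then \eqref{Q} excludes
$z_kz_a^2$ for $2\leq k\leq a$, which leaves the $z_kz_a$ and $z_1z_a^2$. If
$a=b=1$, it excludes $z_1^4$.

By Nakayama's lemma, lifts of the monomials \eqref{basis} generate $A$ as a
module over the polynomial ring $T=\FF[x_0,\,x_a-y_0,\,y_b]$. In degree $d\geq1$,
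a free $T$-module with generators of the same degrees has dimension
$$
\binom{d+2}{2}+(N-1)\binom{d+1}{2}+(N-1)\binom d2+\binom{d-1}{2}=Nd^2+2 .
$$
By Lemma~\ref{key} this is $\dim_\FF A_d$. Hence $A$ is free over $T$, and
\eqref{basis} is a basis of $\Abar$.

Give $z_k$ the weight $k$. The relations of $\Abar$ are homogeneous for this
weight. The cubic $z_kz_l^*$ has weight $a+N+k-l$, while $\Abar_3=\FF\sigma$ has
weight $a+N$. So $z_kz_l^*=0$ for $k\neq l$. The minors \eqref{pure} give
$z_kz_{a+1-k}=z_1z_a$ for $k\leq a$, and $z_kz_{a+N-1-k}=z_az_{N-1}$ for
$k\geq a$. So $z_kz_k^*=\sigma$ for all $k$. The pairing
$\Abar_1\times\Abar_2\to\Abar_3$ thus has the identity matrix, and the socle of
$\Abar$ is $\FF\sigma$.

The socle criterion \cite[Sections 3.1, 3.2 and 3.6]{BH} says that if the
quotient of a standard graded algebra $A$ by a regular sequence of $n$ linear
forms is Artinian, with a 1-dimensional socle in degree $c$, then $A$ is
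Gorenstein and $\omega_A\cong A(c-n)$. Here $c=n=3$.
\smallbreak

\noindent\emph{Part }(1). Now $p=(\lambda-1)^2$, so $\theta=1+\varepsilon$ with
$\varepsilon^2=0$. Write $\psi_e=\psi_1+\varepsilon\delta$, where $\delta$ takes
values in $\FF[u,v,s]$, and identify $R$ with the image of $\psi_1$. If
$h\in\ker\psi_1=I_2(M_1)$, then $\delta(gh)=\psi_1(g)\delta(h)$ for all $g\in P$.
So $\delta$ is $P$-linear on $I_2(M_1)$, and its kernel there is
$\ker\psi_e=I_e$. In particular it kills \eqref{pure}. Since
$\theta^i-\theta^{i+1}=-\varepsilon$, we have
$$
\delta(x_iy_{j+1}-x_{i+1}y_j)=-uvs^{i+j+1},\qquad\text{while}\qquad
\psi_1(x_0^{q-i-j}x_1^{i+j})=u^qs^{i+j}.
$$
Thus $\alpha=-u^{q-1}(vs)^{-1}\delta$ has the stated values and kernel. Its image
is $(x_0,x_1)^qR$ because $i+j$ takes all the values $0,\dots,q$.

From $\varepsilon^2=0$ we get $I_2(M_1)^2\subset I_e\subset I_2(M_1)$, and $X_e$
has degree $2(a+b)$ by Lemma~\ref{key}. So $X_e$ is a double structure on
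$S(a,b)$. By part (4), it has trivial dualizing sheaf and
$H^1(\mathcal O_{X_e})=0$. These are the properties that define $X(a,b)$.
\end{proof}

\section{Rank 3 Quadrics and Equations over $\ZZ$}\label{complements}

The parametrization also gives a direct proof of the first assertion of
\cite[Theorem 3.5]{ES}. By a quadric of rank $3$ we mean a form
$\ell_0\ell_2-\ell_1^2$, where $\ell_0,\ell_1,\ell_2$ are independent linear
forms.

\begin{theorem}
Let $\FF$ be algebraically closed and let $e=(2,1)$. Every quadric of rank $3$ in
$I_2(M_1)$ lies in $I_e$. If $a,b\geq2$, these quadrics generate $I_e$.
\end{theorem}

\begin{proof}
Suppose that $\psi_1(\ell_0)\psi_1(\ell_2)=\psi_1(\ell_1)^2$. The
$\psi_1(\ell_k)$ are nonzero and linear in $u,v$, so unique factorization gives
$$
\psi_1(\ell_k)=(ug_1+vg_2)\,f^{2-k}h^k\qquad\text{with } f,h,g_1,g_2\in\FF[s].
$$
We obtain $\psi_e(\ell_k)$ from this by substituting $\theta s$ for $s$ in the
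coefficient of $u$. Therefore
$$
\psi_e(\ell_0\ell_2-\ell_1^2)
=uv\,g_1(\theta s)\,g_2(s)\,\bigl(f(\theta s)h(s)-f(s)h(\theta s)\bigr)^2,
$$
which is $0$ because the expression being squared is a multiple of $\varepsilon$.

If $a,b\geq2$, take
$\ell_k=\sum_{i=0}^{a-2}c_ix_{i+k}+\sum_{j=0}^{b-2}d_jy_{j+k}$ with
$(c,d)\neq0$. Then $\psi_1(\ell_k)=s^k\psi_1(\ell_0)$, so
$\ell_0\ell_2-\ell_1^2$ is a quadric of rank $3$ in $I_2(M_1)$. The span of these
quadrics contains the coefficient of each monomial in $c,d$. The coefficient of
$c_id_j$ is $Q_{i,j}$. Put $\mu_{i,j}=x_ix_{j+1}-x_{i+1}x_j$, so that
$\mu_{i,i}=0$. The coefficient of $c_i^2$ is $\mu_{i,i+1}$, and that of $c_ic_j$
for $i<j$ is $\mu_{i,j+1}-\mu_{i+1,j}$. By induction on $j-i$, the span contains
every minor $\mu_{i,j}$ of $MX$. The same argument applies to $MY$.
\end{proof}

\begin{remark}
The elements of $G_p$ are monic, and the proof of Lemma~\ref{key} needs only that
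$\theta$ is a nonzerodivisor in $K$. It therefore works over the polynomial ring
$\ZZ[e_1,e_2]$, and shows that the standard monomials form a basis of $P/I_e$
over that ring. This basis survives any base change. Thus part (3) of
Theorem~\ref{thm} holds over $\ZZ$, and over a field it holds even when $e_2=0$.
The proof of part (4) used only the shape of the equations and the Hilbert
function, so it too remains valid when $e_2=0$.
\end{remark}

\end{document}
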